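\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\DeclareMathOperator{\len}{l}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\app}{{}^\frown}

\title{A Short Construction of a Power Function with a Fixed Finite Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 03E35, 03E55}
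\keywords{Radin forcing, guiding generic, extender, generalized continuum
hypothesis, singular cardinal hypothesis}

\begin{document}

\begin{abstract}
We give a short proof of Merimovich's theorem that, for each $0<n<\omega$,
it is consistent that $2^\mu=\mu^{+n}$ for every infinite cardinal $\mu$.
We start from GCH and a Mitchell increasing $\kappa^+$-sequence of
$(\kappa+n)$-strong extenders, an assumption which follows from his.
A reverse Easton iteration and a Radin forcing built from normal measures give
the equation for all $\mu\le\kappa$. The cardinal $\kappa$ may be kept
inaccessible or given a prescribed cofinality.
\end{abstract}

\maketitle

\section{Introduction}

On the regular cardinals the power function is understood. William Easton
\cite{Easton} showed that there it obeys no laws besides monotonicity and
K\"onig's inequality. At singular cardinals Jack Silver \cite{Silver} found
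further laws, while Menachem Magidor \cite{Magidor} used large cardinals to
violate GCH at a strong limit $\aleph_\omega$. Lower bounds for the large
cardinals needed for a given gap were proved by Moti Gitik and William Mitchell
\cite{GitikMitchell}.

The global results rest on the forcing of Lon Radin \cite{Radin}.
Matthew Foreman and Hugh Woodin \cite{FW} made GCH fail everywhere.
James Cummings \cite{Cummings} made it fail exactly at the limit cardinals.
Carmi Merimovich \cite{Mer} proved, using extender based Radin forcing, that
for each $0<n<\omega$ one can have
\[
2^\mu=\mu^{+n}\quad\text{for every infinite cardinal }\mu .
\]
He reports that Woodin had also obtained such models, in unpublished work
which we have not seen.

We prove this theorem again (Theorem \ref{main}), from an assumption implied
by the one in \cite{Mer}. The plan is that of Woodin and Cummings.
We first arrange the gap at each inaccessible $\alpha\le\kappa$ and at its
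first $n$ successors. We then add a Radin club to $\kappa$, and between
successive points $\alpha<\beta$ of the club we force with a product
$R(\alpha,\beta)$ of a collapse and Cohen forcings. Three things make the
proof short.
\begin{enumerate}
\item
A condition is a finite sequence of tables of Boolean values, ordered
pointwise. A single theorem on dense sets, proved without transfinite
recursion, gives both Prikry's condition and the regularity of $\kappa$.
Extender supports, fat trees and properness are not needed.
\item
The generic filters over ultrapowers come from meeting $\kappa^+$ dense sets
and renaming Cohen sets. We use no factoring through the normal ultrapower,
no iterated ultrapowers, and neither the auxiliary forcing nor the surgery of
Woodin's lifting argument.
\item
The extenders are lifted one at a time. The resulting generic filters are not
required to cohere.
\end{enumerate}

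Several ingredients are borrowed. The preparation and the forcing
$R(\alpha,\beta)$, including its definition in an inner model, are variants of
those in \cite{Mer}. Guiding generics are due to Woodin, and were put into
measure sequences in \cite{Cummings}. Boolean valued constraints come from
\cite{FW}; see also \cite{CDM}. The three-part partition in Lemma \ref{fan}
is the usual one from Radin forcing \cite{Gitik}. An argument like that of
Lemma \ref{restrict} appears in \cite{GH}. The renaming of Cohen sets is an
idea of Yoav Ben Shalom \cite{BS}, who used it to remove Woodin's auxiliary
forcing. Lemma \ref{fold} is essentially his. We give it a short proof, and
use it also to obtain the guiding generics.

We assume the basics of extenders and of reverse Easton forcing, as in
\cite{Baumgartner,Handbook}. No result about Radin forcing is quoted.

Section \ref{Ext} states our assumption and derives it from that of
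\cite{Mer}. Section \ref{Prep} contains the preparation, and Section
\ref{Meas} the measure sequences. The main forcing is defined in Section
\ref{Forcing} and analyzed in Sections \ref{Basic}--\ref{Prikry}.
Section \ref{Card} computes the cardinals and their powers. The theorem is
stated in Section \ref{Con}, and Section \ref{Rem} has two remarks.

\section{Extender sequences}\label{Ext}

Throughout, $0<n<\omega$ is fixed, $V$ satisfies GCH, and
$\lambda=\kappa^{+n}$. Inner models satisfy ZFC. An inner model contains
$V_{\kappa+n}$ if and only if it contains $H_\lambda$, and then it computes
$\kappa^{+n}$ correctly.

\begin{definition}
A $(\kappa,\lambda)$-extender $E$, with ultrapower $j_E\colon V\to M_E$, is
\emph{strong} if $V_{\kappa+n}\subseteq M_E$. A sequence of extenders
$E_\tau$ is \emph{Mitchell increasing} if $E_\sigma\in M_{E_\tau}$ whenever
$\sigma<\tau$.
\end{definition}

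Let $E$ be strong. Then $\lambda<j_E(\kappa)$, and every element of $M_E$ is
$j_E(f)(\xi)$ for some function $f$ on $\kappa$ and some $\xi<\lambda$.
As ${}^\kappa\lambda\subseteq M_E$, the model $M_E$ is closed under
$\kappa$-sequences. Being a strong extender is absolute for inner models of
GCH containing $H_\lambda$. Such a model, if it contains $E$, computes
$j_E(V_\kappa)$ correctly and sees that it has size $\lambda$, since only
functions from $\kappa$ to $V_\kappa$ are involved.

Our assumption is:
\begin{equation}\tag{$*$}
\text{there is a Mitchell increasing sequence }
\langle E_\tau\mid\tau<\kappa^+\rangle\text{ of strong extenders.}
\end{equation}

\begin{proposition}\label{hyp}
Let $j\colon V\to M\supseteq V_{\kappa+n}$ have critical point $\kappa$.
If the $(\kappa,\lambda)$-extender $E$ derived from $j$ belongs to $M$, then
$(*)$ holds.
\end{proposition}

\begin{proof}
The factor map $k\colon M_E\to M$ fixes the ordinals below $\lambda$ and sends
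$(\kappa^{+n})^{M_E}$ to $\lambda$. So it fixes $\lambda$, and hence every set
of hereditary size at most $\lambda$ in $M_E$. In particular it fixes
$V_{\kappa+n}^{M_E}$, so $E$ is strong.

Let $s\in M_E$ be a sequence of strong extenders of length less than
$\kappa^+$. Then $k(s)=s$, and $E$ witnesses in $M$ that $s$ lies in the
ultrapower by some strong extender. By elementarity this holds in $M_E$ too.
So the required sequence can be built by recursion inside $M_E$.
\end{proof}

\begin{note}\label{hypnote}
The assumption of \cite{Mer} is GCH together with an extender sequence system
$\bar E$ such that $|\bar E|=\kappa^{+n}$ and $\cf\len(\bar E)>\kappa$.
Such a system is derived from an embedding
$j\colon V\to M\supseteq V_{\kappa+n}$, and $\len(\bar E)>1$ requires that its
first extender $E(0)$ belong to $M$. This $E(0)$ is derived using $\lambda$
many seeds below $\lambda$, among them $\kappa$. Its ultrapower therefore
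computes $\kappa^{+n}$ correctly, so the factor map fixes all ordinals up to
$\lambda$, and $E(0)$ is equivalent to the extender $E$ above. Thus the
assumption of \cite{Mer} implies $(*)$. So does the assumption that $\kappa$
is $(\kappa+n+1)$-strong.
\end{note}

\section{Preparation forcing}\label{Prep}

We write $q\le p$ when $q$ is stronger. A forcing is $\mu$-closed if
decreasing sequences of length less than $\mu$ have lower bounds.
$\Add(\mu,\nu)$ consists of the partial functions from $\nu\times\mu$ to $2$
of size less than $\mu$. We call the elements of $\nu$ its \emph{columns},
and identify a generic filter with its union. We use the following standard
facts \cite{Handbook}.

\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item
(Easton's lemma.) Let $\mu>\omega$ be regular, $P$ be $\mu$-c.c.\ and $Q$ be
$\mu$-closed. Then $P$ is $\mu$-c.c.\ in $V^Q$, and $Q$ adds no sequences of
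ordinals of length less than $\mu$ to $V^P$. Generic filters for $P$ and $Q$
are mutually generic.
\item
An inner model $M$ is closed under $\kappa$-sequences if it contains all
$\kappa$-sequences of ordinals. In that case, if $P\in M$ is $\kappa^+$-c.c.\
and $G$ is $P$-generic over $V$, then $M[G]$ is closed under
$\kappa$-sequences in $V[G]$.
\item
An embedding $j\colon V\to M$ lifts to $V[G]\to M[G^*]$ if $G$ is $P$-generic,
$G^*$ is $j(P)$-generic over $M$, and $j''G\subseteq G^*$. Suppose every
element of $M$ is $j(f)(\xi)$ with $f$ a function on $\kappa$ and
$\xi<\lambda$. Then the same holds for the lift. If moreover $P$ is separative
and adds no $\kappa$-sequences of ordinals, then $j''G$ generates such a $G^*$.
\end{enumerate}
\end{fact}

\subsection{The reverse Easton iteration}

We count $\omega$ as inaccessible. The letters $\alpha,\beta$ denote
inaccessibles $\le\kappa$. Let $P_{\kappa+1}$ be the Easton support iteration
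which forces at each such $\alpha$ with
\[
Q_\alpha=\prod_{i=0}^{n}\Add(\alpha^{+i},\alpha^{+i+n}).
\]
Fix a generic filter, with parts $G_\alpha\subseteq P_\alpha$ and
$g_\alpha\subseteq Q_\alpha$, and put $W=V[G_\kappa][g_\kappa]$.
The usual analysis of such iterations gives the following.
In $V[G_\alpha]$ we have $\alpha^{<\alpha}=\alpha$ and GCH from $\alpha$ on.
The rest of the iteration is $\alpha^{+2n}$-closed in $V[G_\alpha][g_\alpha]$.
The model $W$ has the same cardinals and inaccessibles as $V$, and satisfies
$2^\alpha=\alpha^{+n}$.

For $\alpha<\beta$ put
\[
R(\alpha,\beta)=\Bigl(\Col(\alpha^{+2n},{<}\beta)\times
\prod_{i=1}^{n}\Add(\alpha^{+n+i},\beta^{+i-1})\Bigr)^{V[G_\alpha]}.
\]

\subsection{Cardinal structure in $W^{R(\alpha,\beta)}$}

\begin{lemma}\label{local}
In $W$ the forcing $R(\alpha,\beta)$ is $\beta$-c.c., has size $\beta^{+n-1}$,
and adds no $\alpha^{+n}$-sequences of ordinals. It collapses exactly the
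cardinals strictly between $\alpha^{+2n}$ and $\beta$. It forces
$2^\mu=\mu^{+n}$ for every cardinal $\mu\in[\alpha,\beta)$.
\end{lemma}

\begin{proof}
The size is clear. The chain condition follows from the $\Delta$-system lemma,
since $\beta$ is inaccessible in $W$. Let $r$ be generic over $W$ and put
$\theta=\alpha^{+2n}$. Let $\nu_0,\dots,\nu_{2n}$ list
$\alpha^{+n},\dots,\alpha^{+2n},\beta,\dots,\beta^{+n-1}$. In $V[G_\alpha]$,
\[
Q_\alpha\times R(\alpha,\beta)\cong
\Col(\theta,{<}\beta)\times\prod_{i\le2n}\Add(\alpha^{+i},\nu_i).
\]
For $i<2n$, the Cohen factors of index at most $i$ form an
$\alpha^{+i+1}$-c.c.\ forcing of size $\nu_i$, and the other factors are
$\alpha^{+i+1}$-closed. By Easton's lemma the former add all the
$\alpha^{+i}$-sequences of ordinals in $V[G_\alpha][g_\alpha][r]$.
So in this model the cardinals up to $\theta$ are preserved, and
$2^{\alpha^{+i}}=\nu_i$ for $i<2n$. Taking $i=n$, its $\alpha^{+n}$-sequences
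of ordinals lie in $W$.

We check that $W[r]$ has no further sequences of ordinals of length less than
$\theta$. Write $R(\alpha,\beta)=R'\times R''$ and $r=r'\times r''$, where
$R''$ consists of the two $\theta$-closed factors. Apply Easton's lemma in
$V[G_\alpha]$ to $Q_\alpha\times R'$ and $R''$. It shows that in
$V[G_\alpha][g_\alpha][r'']$ the forcing $R'$ is $\theta$-c.c.\ and the rest
of the iteration is still $\theta$-closed. A second application, to these two
forcings, gives what we want.

In $W[r]$ we have $\beta=\theta^+$, so $\nu_i=(\alpha^{+i})^{+n}$ for all
$i\le 2n$. Finally $2^\theta=\nu_{2n}$ there, since $W$ has
$(\beta^{+n-1})^{<\beta}=\nu_{2n}$ nice names for subsets of $\theta$.
\end{proof}

\subsection{Locating the generic filters}

\begin{definition}\label{guided}
In $W$, a \emph{guided measure} on $\alpha>\omega$ is a pair $(U,I)$, where
$U$ is a normal measure on $\alpha$ whose ultrapower $j\colon W\to N$ satisfies
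\begin{enumerate}
\item $j(R)(\gamma,\alpha)=R(\gamma,\alpha)$ for all inaccessible
$\gamma<\alpha$,
\item $I$ is $j(R)(\alpha,j(\alpha))$-generic over $N$.
\end{enumerate}
\end{definition}

For the rest of this section fix a strong extender $E$, with ultrapower
$j\colon V\to M$. Let $Q^E$ be $Q_\kappa$ as computed in $M[G_\kappa]$.
Then $Q^E\subseteq Q_\kappa$, and we put $g^E=g_\kappa\cap Q^E$.
Write $g_\kappa=c\times d$, where $c\colon\lambda\times\kappa\to2$ is the
generic for the first factor. This factor is common to $Q^E$ and $Q_\kappa$.

\begin{lemma}\label{restrict}
The filter $g^E$ is $Q^E$-generic over $M[G_\kappa]$. The model
$W^E=M[G_\kappa][g^E]$ is closed under $\kappa$-sequences in $W$, and its
version of the function $R$ is $R$ itself.
\end{lemma}

\begin{proof}
Since $|P_\alpha|\le\kappa$, the models $V[G_\alpha]$ and $M[G_\alpha]$ have
the same $H_\lambda$. So they have the same $R(\alpha,\beta)$ for
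$\beta\le\kappa$.

In $M[G_\kappa]$ the forcing $Q^E$ is $\lambda^+$-c.c., so a maximal antichain
uses a set $a$ of at most $\lambda$ columns. Through an enumeration of $a$ in
$M[G_\kappa]$, each condition of $Q_\kappa$ using only these columns is coded
in $H_\lambda$, and so lies in $Q^E$. Hence the antichain is maximal in
$Q_\kappa$, and $g^E$ meets it.

By Easton's lemma every $\kappa$-sequence of ordinals in $W$ lies in
$V[G_\kappa][c]$. By Fact \ref{facts}(2) it lies in $M[G_\kappa][c]$.
\end{proof}

\begin{lemma}\label{build}
Let $V'$ be $V[G_\kappa]$ or $W$. Let $M'\subseteq V'$ be a generic extension
of $M$ by a forcing of size at most $j(\kappa)$, closed under
$\kappa$-sequences in $V'$. Suppose that in $M'$ the forcing $S$ is
$\lambda^+$-closed and has size at most $j(\kappa)$. Then each condition of $S$
belongs to a filter in $V'$ which is generic over $M'$.
\end{lemma}

\begin{proof}
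Each subset of $S$ in $M'$ has a name coded by a subset of $j(\kappa)$ in $M$.
This code is $j(f)(\xi)$ for some $f\colon\kappa\to\mathcal P(\kappa)$ in $V$
and some $\xi<\lambda$. For fixed $f$, the dense open sets named in this way
form a family of size at most $\lambda$ in $M'$, so their intersection is
dense. There are $\kappa^+$ functions $f$, and $S$ is $\kappa^+$-closed in
$V'$. So we can meet all these intersections.
\end{proof}

The forcings we need have more than $j(\kappa)$ columns. The next lemma
reduces them to forcings with $j(\kappa)$ columns.

\begin{lemma}\label{fold}
In $V$ there is an injection $\pi\colon j(\lambda)\to j(\kappa)$ such that
\begin{enumerate}
\item $\pi(j(\xi))=\xi$ for all $\xi<\lambda$,
\item $\pi\res a\in M$ whenever $a\subseteq j(\lambda)$, $a\in M$ and
$|a|^M\le j(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\le n$, and let $a\subseteq j(\kappa^{+m})$ have size at most
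$j(\kappa)$ in $M$. Then $a=j(f)(\xi)$ for some
$f\colon\kappa\to[\kappa^{+m}]^{\le\kappa}$. So $a\subseteq j(b)$, where
$b=\bigcup\ran f$ has size at most $\kappa$. Call a function on
$j(\kappa^{+m})$ \emph{local} if its restriction to $j(b)$ is in $M$ for all
$b\in[\kappa^{+m}]^{\le\kappa}$. We construct local injections
$\pi_m\colon j(\kappa^{+m})\to j(\kappa)$, starting with the identity $\pi_0$.

Given $\pi_m$ with $m<n$, fix injections $e_\gamma\colon\gamma\to\kappa^{+m}$
for $\gamma<\kappa^{+m+1}$. For $\zeta<j(\kappa^{+m+1})$ let
$\gamma=\gamma(\zeta)$ be least with $\zeta<j(\gamma)$. By the first
paragraph $\gamma<\kappa^{+m+1}$. Using G\"odel pairing, put
\[
\pi_{m+1}(\zeta)=\bigl\langle\gamma,\ \pi_m(j(e_\gamma)(\zeta))\bigr\rangle .
\]
This is an injection into $j(\kappa)$. Let $b\in[\kappa^{+m+1}]^{\le\kappa}$.
If $\zeta\in j(b)$ then $\zeta\in j(b\cap\gamma(\zeta))$, so by minimality
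$\gamma(\zeta)=\sup\{\eta+1\mid\eta\in b\cap\gamma(\zeta)\}$.
As $b$ has at most $\kappa$ initial segments, the set
$\Gamma=\{\gamma(\zeta)\mid\zeta\in j(b)\}$ has size at most $\kappa$. Hence
\[
\bigl\langle\,\bigl(j(\gamma),\ j(e_\gamma),\
\pi_m\res j(e_\gamma''(b\cap\gamma))\bigr)\bigm|\gamma\in\Gamma\,\bigr\rangle
\]
belongs to $M$, and $\pi_{m+1}\res j(b)$ is computed from it and $j(b)$.

Finally let $\pi(j(\xi))=\xi$, and let $\pi(\zeta)=\lambda+\pi_n(\zeta)$ for
$\zeta\notin\ran j$. This is local because $j(b)\cap\ran j=j''b$ and
$j\res b\in M$.
\end{proof}

\begin{theorem}\label{lift}
In $W$ there is a guided measure $(U,I)$ on $\kappa$ with
$W^E\subseteq\Ult(W,U)$.
\end{theorem}

\begin{proof}
Write $j(P_\kappa)=P_\kappa*Q^E*T$. Let $R^*$ be $R(\kappa,j(\kappa))$ as
defined in $M[G_\kappa]$. Let $\bar R$ be the same product with only
$j(\kappa)$ columns in each Cohen factor.

\emph{Small generics.}
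Lemma \ref{build} gives $\bar I\in V[G_\kappa]$ which is $\bar R$-generic over
$M[G_\kappa]$. By Easton's lemma $\bar I$ is generic over $W^E$ and adds no
$\lambda$-sequences to it. So the forcing $T*\Add(j(\kappa),j(\kappa))$ of
$W^E$, which has size $j(\kappa)$, is still $\lambda^+$-closed in
$W^E[\bar I]$. The function $c$ is a condition in its second step.
Lemma \ref{build} gives a generic $H*\bar c\in W$ over $W^E[\bar I]$ with
$c\subseteq\bar c$. Put $M_1=W^E[H]$. Then $\bar c\times\bar I$ is generic over
$M_1$ for $\bar S=\Add(j(\kappa),j(\kappa))^{M_1}\times\bar R$.

\emph{Renaming columns.}
Let $S=\Add(j(\kappa),j(\lambda))^{M_1}\times R^*$. Put
$c^*(\zeta,\eta)=\bar c(\pi(\zeta),\eta)$. Treat the Cohen parts of $\bar I$
in the same way and keep its collapse part. The conditions which agree with
these functions form a filter $c^*\times I$ on $S$.

This filter is generic over $M_1$. Indeed, $S$ is $j(\kappa)^+$-c.c.\ in $M_1$
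by the $\Delta$-system lemma, so a maximal antichain uses at most $j(\kappa)$
columns. As $j(P_\kappa)$ has size $j(\kappa)$, these columns are covered by a
set $a$ as in Lemma \ref{fold}(2). The map $\pi\res a\in M$ induces in $M_1$
an isomorphism between the part of $S$ with columns in $a$ and the part of
$\bar S$ with columns in $\pi''a$. The latter is a factor of $\bar S$.
So $\bar c\times\bar I$ meets the image of the antichain, and $c^*\times I$
meets the antichain.

\emph{Lifting.}
Lift $j$ to $V[G_\kappa]\to M_1$. If $p\subseteq c$ is a condition then
$j(p)=j''p\subseteq c^*$, by Lemma \ref{fold}(1) and $c\subseteq\bar c$.
So $j$ lifts to $V[G_\kappa][c]\to M_1[c^*]$. Since $d$ adds no
$\kappa$-sequences, Fact \ref{facts}(3) gives a lift $j\colon W\to N$,
definable in $W$. By elementarity $N$ and $M_1[c^*]$ have the same
$j(\kappa)$-sequences of ordinals, and $R^*=j(R)(\kappa,j(\kappa))$ is
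$j(\kappa)$-c.c.\ in $N$. Hence $I$ is generic over $N$. Clause (1) of
Definition \ref{guided} holds by Lemma \ref{restrict}.

It remains to see that $j$ is the ultrapower by
$U=\{X\subseteq\kappa\mid\kappa\in j(X)\}$. It suffices to write each
$\xi<\lambda$ as $j(f)(\kappa)$. Let $f(\alpha)$ be the index, if there is one,
of $c(\xi,\cdot)\res\alpha$ among the Cohen subsets of $\alpha$ added at stage
$\alpha$. At stage $\kappa$ the model $N$ uses $c$, so $j(f)(\kappa)=\xi$.
\end{proof}

\section{Measure sequences}\label{Meas}

From now on we work in $W$.

\begin{definition}\label{ms}
We define measure sequences on $\alpha$ by recursion. Let $\cU_\alpha$ be the
set of measure sequences on inaccessibles below $\alpha$.
A \emph{measure sequence} $w$ on $\alpha$ consists of the cardinal
$\kappa_w=\alpha$ and a sequence
$\langle(U_\tau,I_\tau)\mid\tau<\len(w)\rangle$ of guided measures on
$\alpha$, where $0\le\len(w)\le\alpha^+$. Writing $j_\tau\colon W\to N_\tau$
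for the ultrapower by $U_\tau$, we require
$w\res\tau\in j_\tau(\cU_\alpha)$ for all $\tau<\len(w)$. We put
\[
X\in w(\tau)\iff w\res\tau\in j_\tau(X),\qquad
[f]^w_\tau=j_\tau(f)(w\res\tau).
\]
\end{definition}

We omit the superscript when it is $w$. A measure sequence on $\alpha$ has
rank below the next inaccessible, so $\cU_\alpha\subseteq V_\alpha$.
On $\cU_\alpha$, $w(\tau)$ is an $\alpha$-complete ultrafilter with ultrapower
$N_\tau$. It is \emph{normal}: if $X_a\in w(\tau)$ for all $a\in V_\alpha$, then
$\{v\mid\forall a\in V_{\kappa_v}\ v\in X_a\}\in w(\tau)$.
The measure $w(0)$ concentrates on sequences of length $0$.

We write $u<v$ for $\kappa_u<\kappa_v$. The interval $(u,w)$ is
$\{v\mid u<v<w\}$, and a square bracket adjoins the corresponding endpoint.

\begin{definition}\label{large}
For $u<v$ let $B(u,v)$ be the regular open algebra of $R(\kappa_u,\kappa_v)$.
Let $h$ be a function with $h(v)\in B(v,w)$ for $v<w$, undefined values
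counting as $0$. It is \emph{$\tau$-large} if the regular open set $[h]_\tau$
meets $I_\tau$. It is \emph{large} if it is $\tau$-large for all
$\tau<\len(w)$.
\end{definition}

\begin{lemma}\label{abs}
Let $W'$ be an inner model of $W$ which is closed under $\alpha$-sequences and
contains the restriction of $R$ to pairs $\le\alpha$. For objects in $W'$,
Definitions \ref{guided}, \ref{ms} and \ref{large} at cardinals $\le\alpha$
have the same meaning in $W'$ as in $W$. In particular this holds for the
ultrapower by a guided measure on $\alpha$, with its own function $j(R)$.
\end{lemma}

\begin{proof}
The two models have the same $V_{\alpha+1}$ and the same functions from
$\alpha$ into $W'$. So for a normal measure $U\in W'$ on $\alpha$, the
ultrapower map of $W'$ is the restriction of that of $W$. By Lemma
\ref{local}, $W'$ contains all antichains of each $R(\gamma,\alpha)$. Hence it
has the correct regular open algebras, and the two ultrapowers have the same
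maximal antichains of $j_U(R)(\alpha,j_U(\alpha))$. The definitions refer to
nothing else. The last statement follows from Definition \ref{guided}(1).
\end{proof}

\begin{theorem}\label{exists}
If $(*)$ holds in $V$, then in $W$ there is a measure sequence on $\kappa$ of
length $\kappa^+$.
\end{theorem}

\begin{proof}
Let $Z_\tau=j_{E_\tau}(V^V_\kappa)[G_\kappa][g^{E_\tau}]$. This is the part of
$W^{E_\tau}$ of rank below $j_{E_\tau}(\kappa)$. If $\sigma<\tau$, then
$j_{E_\sigma}(V^V_\kappa)\in j_{E_\tau}(V^V_\kappa)$ by Section \ref{Ext}.
Hence $Q^{E_\sigma}\subseteq Q^{E_\tau}$,
$g^{E_\sigma}=g^{E_\tau}\cap Q^{E_\sigma}$, and $Z_\sigma\subseteq Z_\tau$.

The model $W^{E_{\tau+1}}$ is the extension of $M_{E_{\tau+1}}$ by its own
version of $P_{\kappa+1}$. So we may apply Theorem \ref{lift} to $E_\tau$ with
$M_{E_{\tau+1}}$ as the ground model. We get a guided measure
$(U_\tau,I_\tau)$ of $W^{E_{\tau+1}}$ whose ultrapower includes $Z_\tau$.
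Its rank is below the next inaccessible of that model, so it belongs to
$Z_{\tau+1}$. By Lemmas \ref{restrict} and \ref{abs} it is a guided measure in
$W$, and $Z_\tau\subseteq N_\tau=\Ult(W,U_\tau)$.

Let $w$ list these pairs. For $\sigma<\tau$ we have
$(U_\sigma,I_\sigma)\in Z_{\sigma+1}\subseteq N_\tau$, so $w\res\tau\in N_\tau$
by closure under $\kappa$-sequences. If $w\res\tau$ is a measure sequence in
$W$, then by Lemma \ref{abs} it is one in $N_\tau$, so
$w\res\tau\in j_\tau(\cU_\kappa)$. By induction, $w$ is a measure sequence.
\end{proof}

\begin{lemma}\label{meas}
Let $w$ be a measure sequence and $\tau<\len(w)$.
\begin{enumerate}
\item Some set belongs to $w(\tau)$ and to no other $w(\sigma)$.
\item Let $X^\uparrow=\{y\mid\exists\sigma<\len(y)\ X\in y(\sigma)\}$.
Then $X^\uparrow\in w(\tau)$ if and only if $X\in w(\sigma)$ for some
$\sigma<\tau$.
\item Exactly one of $h$ and its pointwise complement $\neg h$ is
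$\tau$-large.
\item If $J\subseteq V_{\kappa_w}$ and $h_a$ is $\tau$-large for each
$a\in J$, then so is
$v\mapsto\bigwedge\{h_a(v)\mid a\in J\cap V_{\kappa_v}\}$. In particular a meet
of fewer than $\kappa_w$ many $\tau$-large functions is $\tau$-large.
\item If $v\mapsto\bigvee O_v$ is $\tau$-large, where $O_v\subseteq B(v,w)$,
then some $\tau$-large $h$ has $h(v)\in O_v$ for $w(\tau)$-almost all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\prec$ well order a subset of $\kappa_w$ in type $\tau$. Take the
set of $v$ such that $\len(v)$ is the order type of ${\prec}\res\kappa_v$.
Clause (2) follows from Lemma \ref{abs} for $N_\tau$, since $j_\tau(X)$ and $X$
agree on $V_{\kappa_w}$. The rest is the genericity of $I_\tau$. It generates
an ultrafilter, which contains the meet of each of its subsets lying in
$N_\tau$, and which meets each set in $N_\tau$ whose join it contains. In (4)
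the function represents the meet of $\{[h_a]_\tau\mid a\in J\}\in N_\tau$.
\end{proof}

\section{$\PP(u,w)$-Forcing}\label{Forcing}

The forcing adds a closed set of measure sequences from $u$ to $w$, and a
generic filter on $B(x,y)$ for each two successive members $x<y$. An entry
$F(x,y)$ in a condition says: if $x$ and $y$ turn out to be successive, then
this value belongs to that filter.

\begin{definition}
Let $x<w$. A \emph{row} from $x$ to $w$ is a function $\rho$ on $(x,w]$ with
$\rho(y)\in B(x,y)$, which is \emph{continuous}:
\[
\rho(y)=[\rho]^y_0\quad\text{whenever }\len(y)>0 .
\]
\end{definition}

The right hand side lies in $B(x,y)$ by Lemma \ref{abs}. It depends only on
the values of $\rho$ at sequences of length $0$. So these values can be chosen
freely, and they determine the row.

\begin{definition}
A \emph{block} from $u$ to $w$ is a family
$F=\langle F_x\mid x\in[u,w)\rangle$, where $F_x$ is a row from $x$ to $w$.
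Writing $F(x,y)=F_x(y)$, we require that
\begin{enumerate}
\item $F(u,w)\ne0$,
\item $x\mapsto F(x,w)$ is large.
\end{enumerate}
We call $F(u,w)$ the \emph{value} of $F$.
\end{definition}

\begin{definition}
A condition in $\PP(u,w)$ is a sequence $p=F^0\app\dotsb\app F^{k-1}$, where
$u=u_0<\dots<u_k=w$ and $F^i$ is a block from $u_i$ to $u_{i+1}$.
The $u_i$ are the \emph{nodes} of $p$. We write $p(x,y)$ for the entry at
$(x,y)$ of whichever block has one. We put $q\le p$ if every node of $p$ is a
node of $q$, and $q(x,y)\le p(x,y)$ whenever $q(x,y)$ is defined.
We let $\PP(u,u)=\{\emptyset\}$.
\end{definition}

The weakest condition is the block with all entries $1$. If the row $F_x$ is
zero, then $x$ is a node of no extension of $F$. Replacing rows by zero thus
plays the part of shrinking a measure one set. It leaves $F$ a block, provided
the set of these $x$ omits $u$ and belongs to no $w(\tau)$.

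\section{Basic properties of $\PP(u,w)$}\label{Basic}

The conditions having a given node $v$ form an open set isomorphic to
$\PP(u,v)\times\PP(v,w)$. We use this factoring freely.

\begin{lemma}\label{rows}
Consider rows from $x$ to $w$.
\begin{enumerate}
\item Every element of $B(x,w)$ is $\rho(w)$ for some row $\rho$.
\item The pointwise meet of at most $2^{\kappa_x}$ rows is a row.
\item $[\rho]_\tau=\rho(w)$ for every row $\rho$ and every $\tau<\len(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause (1) is trivial if $\len(w)=0$. Otherwise write the element as $[f]_0$
and use $f$ at the sequences of length $0$. Clause (2) holds because the
embeddings in the continuity requirement have critical points above
$2^{\kappa_x}$. For $\tau=0$, clause (3) is continuity. For $\tau>0$, the row
$j_\tau(\rho)$ agrees with $\rho$ on $(x,w)$ and is continuous at $w\res\tau$
in $N_\tau$. By Lemma \ref{abs} its value there is $[\rho]_0=\rho(w)$.
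\end{proof}

\begin{claim}\label{cc}
$\PP(u,w)$ has size at most $2^{\kappa_w}$ and is $\kappa_w^+$-c.c.
\end{claim}

\begin{proof}
A condition has at most $\kappa_w$ entries, and by Lemma \ref{local} each
algebra involved has size at most $2^{\kappa_w}$. This gives the size.
Also $\PP(u,v)\in V_{\kappa_w}$ for $v<w$. So among $\kappa_w^+$ conditions,
$\kappa_w^+$ many differ only in their last block. Two of these last blocks
have compatible values, by Lemma \ref{local}. Their pointwise meet is a block.
\end{proof}

We say that a block $F$ from $u$ to $w$ \emph{splits} at $v\in(u,w)$ if its
restrictions to $[u,v]$ and $[v,w]$ are blocks. These two blocks then form an
extension of $F$ with node $v$.

\begin{lemma}\label{split}
If $\tau<\len(w)$, then $F$ splits at $w(\tau)$-almost every $v$.
\end{lemma}

\begin{proof}
The restriction to $[v,w]$ is a block whenever $F(v,w)\ne0$, and this holds
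almost everywhere by largeness. By Lemma \ref{rows}(3),
$j_\tau(F)(x,w\res\tau)=F(x,w)$ for all $x\in[u,w)$. So by Lemma \ref{abs} the
restriction of $j_\tau(F)$ to $[u,w\res\tau]$ is a block in $N_\tau$.
Now apply \L o\'s's theorem.
\end{proof}

\section{Homogeneity in dense open subsets}\label{Homog}

We first glue a measure one family of two-block conditions into one block.

\begin{definition}
Let $\tau<\len(w)$. A \emph{$\tau$-fan} from $u$ to $w$ is a family of
conditions $p_v=A^v\app F^v$, indexed by a set $X\subseteq(u,w)$ in $w(\tau)$.
Here $A^v$ is a block from $u$ to $v$, $F^v$ is a block from $v$ to $w$, and
$v\mapsto F^v(v,w)$ is $\tau$-large. The \emph{value} of the fan is
$[v\mapsto A^v(u,v)]_\tau\in B(u,w)$.
\end{definition}

\begin{lemma}\label{fan}
Given a $\tau$-fan, there are a block $F$ from $u$ to $w$ with the same value
and a set $Y$ such that
\begin{enumerate}
\item $Y\in w(\sigma)$ whenever $\tau<\sigma<\len(w)$,
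\item every $q\le F$ is compatible with some $p_v$ such that $v$ is below all
the nodes of $q$ which lie in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A^*=[v\mapsto A^v]_\tau$. In $N_\tau$ this is a block from $u$ to
$w\res\tau$. By \L o\'s's theorem we may shrink $X$ so that
$A^v(x,y)=A^*(x,y)$ whenever $y<v\in X$. By Lemma \ref{meas}(1) we may assume
that $X$ belongs to no other measure of $w$. Then $X^\uparrow\notin w(\tau)$ by
Lemma \ref{meas}(2), so we may also assume $X\cap X^\uparrow=\emptyset$. Put
\[
Y=X^\uparrow\cap(u,w],\qquad L=(u,w)\setminus(X\cup Y).
\]
Note that $w\in Y$. By Lemma \ref{meas}(2), $w(\sigma)$ concentrates on $L$,
$X$ or $Y$ according as $\sigma<\tau$, $\sigma=\tau$ or $\sigma>\tau$.
By the same clause, all measures of each $y\in L\cup X$ concentrate on $L$.

We define rows $A_x$ from $x$ to $w$. For $x\in X$ let $A_x=F^x_x$. For
$x\in Y\setminus\{w\}$ let $A_x$ be constantly $1$. For $x\in\{u\}\cup L$ let
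\[
A_x(y)=\begin{cases}A^*(x,y)&y\in L,\\ A^y(x,y)&y\in X,\end{cases}
\]
and extend it to $Y$, which has no members of length $0$, by continuity.
This function is continuous at $y\in L\cup X$ as well. Indeed, take $v=y$ if
$y\in X$, and any $v\in X$ above $y$ otherwise. Then $A_x$ agrees with the row
$A^v_x$ at $y$ and at the members of $L$ below $y$.

For $x\in\{u\}\cup L$, Lemma \ref{rows}(3) gives
$A_x(w)=[A_x]_\tau=A^*(x,w\res\tau)$. So $A_u(w)$ is nonzero and is the value
of the fan, and $x\mapsto A_x(w)$ is $\sigma$-large for $\sigma<\tau$.
It is $\tau$-large by the definition of a fan, and it is trivially
$\sigma$-large for $\sigma>\tau$. Thus $A$ is a block. Put
\[
F_x=A_x\wedge\bigwedge\{F^v_x\mid v\in X,\ v<x\}.
\]
By Lemmas \ref{rows}(2) and \ref{meas}(4), $F$ is a block with the same value.

Let $q\le F$, and consider its first node in $X\cup Y$. If this node is in $Y$,
use Lemma \ref{split} to split the block ending there at a member of $X$. So
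we may assume that the first such node is some $v\in X$. The part of $q$ from
$v$ to $w$ extends $F^v$, by the definition of $F$.

Let $x<y$ be consecutive nodes of $q$ in $[u,v]$. Then $y\in L\cup\{v\}$. So
for every $z\in[x,y)$ which lies in $\{u\}\cup L$,
\[
q(z,y)\le A_z(y)=A^v(z,y).
\]
This covers $z=x$, and almost all $z$ for each measure of $y$. Hence the
pointwise meet of this block of $q$ with $A^v$ is still a block. Taking these
meets, we get a common extension of $q$ and $p_v$.
\end{proof}

\begin{definition}
A set $D\subseteq\PP(u_0,w)$ is \emph{closed under fans} if the following holds
for all $u\in[u_0,w)$ and $a\in\PP(u_0,u)$. Whenever
$\langle p_v\mid v\in X\rangle$ is a fan from $u$ to $w$ with all
$a\app p_v\in D$, there is a block $F$ with the same value such that
$a\app F\in D$.
\end{definition}

\begin{theorem}\label{homog}
Let $D_i\subseteq\PP(u_0,w)$, for $i<2^{\kappa_{u_0}}$, be dense, open and
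closed under fans. Then every block from $u_0$ to $w$ is extended by a single
block which belongs to all the $D_i$.
\end{theorem}

\begin{proof}
First fix one such set $D$. For $u\in[u_0,w)$ and $a\in\PP(u_0,u)$, choose a
row $\rho_a$ from $u$ to $w$ with
\[
\rho_a(w)=\neg\bigvee\{F(u,w)\mid F\text{ is a block and }a\app F\in D\}.
\]
Since blocks have nonzero values,
\begin{equation}\tag{$\dagger$}
\text{there is no block }F\text{ with }a\app F\in D
\text{ and }F(u,w)\le\rho_a(w).
\end{equation}
We show that $\rho_\emptyset(w)=0$.

For $v\in(u,w)$ let
\[
h_a(v)=\bigvee\{F(v,w)\mid a\app A\app F\in D,\ A(u,v)\le\rho_a(v)\},
\]
where $A$ and $F$ range over blocks from $u$ to $v$ and from $v$ to $w$.
Suppose that $h_a$ is $\tau$-large. Lemma \ref{meas}(5) gives a $\tau$-fan
with all $a\app p_v\in D$, whose value is at most $[\rho_a]_\tau=\rho_a(w)$.
As $D$ is closed under fans, this contradicts $(\dagger)$. So every $\neg h_a$
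is large.

Call $\emptyset$ \emph{bad}. For a block $A$ from $u$ to $v<w$, call $a\app A$
\emph{bad} if $a$ is bad and $A(u,v)\le\rho_a(v)$. In that case
$\rho_{a\app A}(w)\ge\neg h_a(v)$. For $v\in[u_0,w)$ put
\[
F^*_v=\bigwedge\{\rho_a\mid a\in\PP(u_0,v)\text{ is bad}\}.
\]
This is a row by Claim \ref{cc} and Lemma \ref{rows}(2). For $v>u_0$ we have
$F^*_v(w)\ge\bigwedge\{\neg h_a(v)\mid a\in V_{\kappa_v}\}$, so
$v\mapsto F^*_v(w)$ is large by Lemma \ref{meas}(4).

Suppose $\rho_\emptyset(w)\ne0$. Then $F^*$ is a block, so it has an extension
$a\app F\in D$, whose last block $F$ goes from some $u$ to $w$. If an initial
segment $a'$ of $a$ is bad and ends at $x$, then $F^*_x\le\rho_{a'}$, so the
next initial segment is bad too. Hence $a$ is bad, and
$F(u,w)\le F^*_u(w)\le\rho_a(w)$. This contradicts $(\dagger)$.

So the values of the blocks in $D$ have join $1$. By Lemma \ref{rows} and the
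openness of $D$, they are closed downwards among the nonzero elements of
$B(u_0,w)$. Thus they form a dense open set.

Now let $F$ be a given block. Recall that
$2^{\kappa_{u_0}}=\kappa_{u_0}^{+n}$. By Lemma \ref{local} the dense open sets
of values obtained from the $D_i$ have a dense intersection. So there are
blocks $F^i\in D_i$ with a common value below that of $F$. The pointwise meet
of $F$ and all the $F^i$ is the required block.
\end{proof}

\section{Prikry's condition}\label{Prikry}

We need Prikry's condition only for single blocks.

\begin{theorem}\label{prikry}
Given a block $F$ from $u$ to $w$ and at most $2^{\kappa_u}$ statements of the
forcing language of $\PP(u,w)$, some block $F'\le F$ decides all of them.
\end{theorem}

\begin{proof}
By Theorem \ref{homog} it is enough to show that the set of conditions
deciding one statement is closed under fans. Suppose all the $a\app p_v$ decide
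it. Shrink the fan so that they decide it in the same way, and let $F''$ be the
block given by Lemma \ref{fan}. Every extension of $a\app F''$ is compatible
with some $a\app p_v$. So $a\app F''$ decides the statement.
\end{proof}

For the rest of this section and the next, let $w$ be a measure sequence on
$\kappa$ with $\len(w)>0$. Let $o$ be the sequence of length $0$ on $\omega$,
and let $K$ be $\PP(o,w)$-generic over $W$. Let $C$ be the set of nodes of
conditions in $K$. It is well ordered by $<$. For $u\in C$ let $K_u$ be the
induced generic filter on $\PP(o,u)$.

\begin{corollary}\label{nonew}
If $u\in C$, then every subset of $(\kappa_u^{+n})^W$ in $W[K]$ belongs to
$W[K_u]$.
\end{corollary}

\begin{proof}
Let $z$ be such a set. Let $v$ be the first member of $C$ from $u$ on with
$z\in W[K_v]$, and suppose $v>u$. Fix a $\PP(o,v)$-name $\dot z$ for $z$.
Take any condition $a\app F\in\PP(o,v)$ having $u$ as a node, where $F$ is its
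last block and goes from $x$ to $v$. For $a'\le a$ and $\xi<\kappa_u^{+n}$
consider the following statement about the generic filter on $\PP(x,v)$:
\[
\text{it contains some $q$ such that }a'\app q\Vdash\xi\in\dot z .
\]
There are at most $2^{\kappa_x}$ such statements, so some block $F'\le F$
decides them all. Then $a\app F'$ forces that $\dot z$ is computed from these
decisions and the generic filter on $\PP(o,x)$. By density, $z\in W[K_x]$ for
some $x\in C\cap[u,v)$. This contradicts the choice of $v$.
\end{proof}

\section{Cardinals in $W[K]$}\label{Card}

\begin{claim}\label{club}
The set $\{\kappa_v\mid v\in C,\ v<w\}$ is a club in $\kappa$ with least
element $\omega$. If $u<v$ are successive in $C$, then $W[K_v]=W[r][K_u]$,
where $r\times K_u$ is generic over $W$ for
$R(\kappa_u,\kappa_v)\times\PP(o,u)$.
\end{claim}

\begin{proof}
The set is unbounded by Lemma \ref{split}. Suppose a condition has a block from
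$x$ to $y$, and $\kappa_x<\gamma<\kappa_y$. Replace by zero the rows of all
$z\in(x,y)$ with $\kappa_z\le\gamma$. The resulting condition forces that
$\gamma$ is not a limit point. By density the set is closed.

Let $u<v$ be successive in $C$. Then $\len(v)=0$, by Lemma \ref{split} and
density. So in a block from $u$ to $v$ we may replace by zero all entries but
the value. By density some condition in $K$ has such a block. Below this block,
$\PP(u,v)$ is isomorphic to the nonzero part of $B(u,v)$ below its value.
\end{proof}

\begin{claim}\label{power}
In $W[K]$, $\kappa$ is a strong limit cardinal and $2^\mu=\mu^{+n}$ for every
infinite cardinal $\mu\le\kappa$.
\end{claim}

\begin{proof}
Let $u<v$ be successive in $C$, put $\alpha=\kappa_u$ and $\beta=\kappa_v$, and
let $r$ be as in Claim \ref{club}. Lemma \ref{local} describes $W[r]$.
In particular $r$ adds no subsets of $\PP(o,u)$. So in $W[r]$ this forcing is
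still $\alpha^+$-c.c.\ and of size at most $2^\alpha$. It therefore preserves
the cardinals above $\alpha$ and, by counting nice names, the size of
$\mathcal P(\mu)$ for each $\mu\ge\alpha$. By Corollary \ref{nonew}, $W[K]$ has
the same subsets of $(\beta^{+n})^W$ as $W[r][K_u]$. Hence in $W[K]$, $\beta$
is a cardinal and $2^\mu=\mu^{+n}$ for every cardinal $\mu\in[\alpha,\beta)$.

By Claim \ref{club} these intervals cover $[\omega,\kappa)$. So $\kappa$ is a
strong limit cardinal and the equation holds below it. At $\kappa$ the equation
holds in $W$, and is preserved by Claim \ref{cc}.
\end{proof}

\begin{theorem}\label{regular}
If $\len(w)=\kappa^+$, then $\kappa$ is regular in $W[K]$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ consist of the sets which belong to $w(\sigma)$ for all
sufficiently large $\sigma<\kappa^+$. This filter is $\kappa$-complete and
normal, since any $\kappa$ ordinals below $\kappa^+$ are bounded.

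Let $u<w$ and let $\dot\xi$ be a $\PP(u,w)$-name for an ordinal below $\kappa$.
For $p\in\PP(u,w)$ let $S(p)$ be the set of $y<w$ such that every extension of
$p$ with node $y$ forces $\dot\xi<\kappa_y$. Put
$D_{\dot\xi}=\{p\mid S(p)\in\mathcal T\}$. This set is open. It is dense because
it contains the conditions deciding $\dot\xi$.

It is also closed under fans. Suppose $a\app p_v\in D_{\dot\xi}$ for all
$v\in X$, and take $F$ and $Y$ from Lemma \ref{fan}. By normality,
\[
S^*=\{y\in Y\mid y<w,\text{ and }y\in S(a\app p_v)
\text{ for all }v\in X\text{ below }y\}
\]
belongs to $\mathcal T$. Let $y\in S^*$. Every extension of $a\app F$ with node
$y$ has a common extension with $a\app p_v$ for some $v<y$, and this common
extension forces $\dot\xi<\kappa_y$. By density $y\in S(a\app F)$. So
$a\app F\in D_{\dot\xi}$.

Now let $p\in\PP(o,w)$ force $\dot f\colon\delta\to\kappa$, where
$\delta<\kappa$. Extending $p$, assume $p=a\app F$ with $F$ a block from $u$ to
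$w$ and $\kappa_u>\delta$. For $a'\le a$ and $i<\delta$ let $\dot\xi_{a',i}$ be
the following $\PP(u,w)$-name. It denotes the ordinal $\xi<\kappa$ such that
$a'\app q\Vdash\dot f(i)=\xi$ for some $q$ in the generic filter, and $0$ if
there is none. Then $p$ forces that every value of $\dot f$ is one of these
ordinals.

There are at most $2^{\kappa_u}$ such names. By Theorem \ref{homog} some block
$F'\le F$ belongs to all the sets $D_{\dot\xi_{a',i}}$. Choose $y$ in all the
corresponding sets $S(F')$ such that $F'$ splits at $y$. The resulting
extension of $p$ forces $\ran\dot f\subseteq\kappa_y$.
\end{proof}

\begin{claim}\label{cof}
If $\len(w)=\delta$ is a limit ordinal below $\kappa$, then
$\cf\kappa=\cf\delta$ in $W[K]$.
\end{claim}

\begin{proof}
Let $v\in C$ and $\len(v)<\kappa_v$. Then $v(\tau)$ concentrates on sequences of
length $\tau$. By splitting and density, $v$ is a limit of members of $C$ of
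length $\tau$, for each $\tau<\len(v)$. By replacing rows by zero and density,
$v$ is not a limit of members of $C$ of length at least $\len(v)$.

Choose $u\in C$ with $\delta<\kappa_u<\kappa$ such that all members of
$C\cap(u,w)$ have length less than $\delta$. For $\tau<\delta$ let $v_\tau$ be
the first of them of length $\tau$. By the first observation this sequence is
defined and increasing. By the second, its limit in $C$ can only be $w$.
\end{proof}

\section{Consistency theorem}\label{Con}

\begin{theorem}\label{main}
Let $0<n<\omega$. Assume GCH, and that there is a Mitchell increasing
$\kappa^+$-sequence of $(\kappa,\kappa^{+n})$-extenders whose ultrapowers
contain $V_{\kappa+n}$.
\begin{enumerate}
\item There is a generic extension in which $\kappa$ is inaccessible and
$2^\mu=\mu^{+n}$ for every infinite cardinal $\mu\le\kappa$. Its $V_\kappa$ is
a model of ZFC in which $2^\mu=\mu^{+n}$ for every infinite cardinal $\mu$.
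\item For each regular cardinal $\delta<\kappa$ of this extension, there is
also a generic extension of $V$ in which $\cf\kappa=\delta$ and
$2^\mu=\mu^{+n}$ for every infinite cardinal $\mu\le\kappa$.
\end{enumerate}
In particular these conclusions hold under the assumption of \cite{Mer}.
\end{theorem}

\begin{proof}
Form $W$, and take $w$ of length $\kappa^+$ from Theorem \ref{exists}. Let $K$
be $\PP(o,w)$-generic over $W$. By Claim \ref{power} and Theorem
\ref{regular}, $W[K]$ satisfies (1).

For (2), choose $u\in C$ with $\delta<\kappa_u<\kappa$, and let $K'$ be
$\PP(u,w\res\delta)$-generic over $W[K_u]$. Then $W[K_u][K']$ is an extension
of $W$ by $\PP(o,w\res\delta)$. In it $\delta$ is regular by Corollary
\ref{nonew}. Now apply Claims \ref{power} and \ref{cof}.

The last statement follows from Proposition \ref{hyp} and Note \ref{hypnote}.
\end{proof}

\section{Concluding remarks}\label{Rem}

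\subsection{Regarding the forcing}
Once a measure sequence is given, Sections \ref{Forcing}--\ref{Prikry} and
Theorem \ref{regular} use only three properties of $R(\alpha,\beta)$.
It is $\beta$-c.c., it has hereditary size at most $2^\beta$, and it adds no
$2^\alpha$-sequences of ordinals. No closure is used, so it does no harm that
$R(\alpha,\beta)$ is defined in an inner model.

\subsection{Regarding the assumption}
The proof of Proposition \ref{hyp} gives $(*)$ inside $M_E$. So the hypothesis
of that proposition already yields $(*)$ at unboundedly many cardinals below
$\kappa$. We do not claim that $(*)$ is optimal.

\end{document}
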